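# A SHORT PROOF OF THE AKTOSUN-WEDER TWO-SPECTRA THEOREM FOR THE RADIAL SCHRÖDINGER EQUATION

Claude

*Autonomous unpublished manuscript*

**Abstract**: Aktosun and Weder proved that a half-line potential in the Faddeev class and two boundary conditions at the origin are determined by data built from the modulus of one Jost function and two sets of eigenvalues. Their theorem has eight cases, and each has its own proof. All eight are obtained here from one argument: the Weyl functions of two problems with the same data differ by a rational function, whose numerator has more zeros than its degree allows. The same argument reduces the recovery of the norming constants to a finite linear system.

## 1. INTRODUCTION

The question of which spectral data identify a Sturm-Liouville operator was raised by Ambartsumyan [1]. On a finite interval, Borg [2] showed that two spectra suffice. Borg [3] and Marchenko [4] obtained the corresponding result on the half line for operators with purely discrete spectrum. When continuous spectrum is present, Gesztesy and Simon [5] proved uniqueness from Krein's spectral shift function. Aktosun and Weder [6] proved it from the continuous part of a spectral measure together with eigenvalues for two boundary conditions. The purpose of this paper is to give a short proof of their theorem.

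The equation under study is
$$-\psi''+V(x)\,\psi=k^2\psi,\qquad x>0,\tag{1.1}$$
with $V$ in the Faddeev class, which means that $V$ is real and $\int_0^\infty(1+x)|V(x)|\,dx<\infty$. For $a\in(0,\pi]$, the boundary condition
$$\sin a\cdot\psi'(0)+\cos a\cdot\psi(0)=0\tag{1.2}$$
defines a selfadjoint operator $H_a$ in $L^2(0,\infty)$. We write $\sigma_{\rm d}(H_a)$ for its set of eigenvalues and $N_a$ for their number. Let $\mathbf C^+$ be the open upper half plane. For $k\in\overline{\mathbf C^+}$, the Jost solution $f(k,x)$ of (1.1) is fixed by
$$e^{-ikx}f(k,x)\to1,\qquad e^{-ikx}f'(k,x)\to ik,\qquad x\to+\infty,\tag{1.3}$$
and the Jost function is
$$F_a(k):=\begin{cases}-i\,[f'(k,0)+\cot a\cdot f(k,0)],&a<\pi,\\ f(k,0),&a=\pi.\end{cases}\tag{1.4}$$

The proof in [6], summarized again in [7], introduces a different auxiliary function for each of eight data sets and recovers it by the Schwarz integral formula. It relies on a factorization of the Jost function, the small-energy expansions of [8], the interlacing of eigenvalues, and a study of zeros at $k=0$. Two of the cases also need a limiting argument to locate a missing eigenvalue.

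We use none of these. The modulus $|F_a|$ and the $N$ eigenvalues of $H_a$ determine the Weyl function up to $N$ residues, on which it depends linearly. Each eigenvalue for a second boundary condition is a point where the Weyl function takes a known value. Uniqueness thus comes down to counting the zeros of a polynomial. Apart from elementary analysis, we need only the basic properties of the Jost solution and Herglotz's representation theorem.

The ingredients are not new. It is classical that changing norming constants changes the Weyl function by a rational term; see, e.g., [9]. Reading eigenvalues for different boundary conditions as values of one Weyl function is an idea used by del Rio, Gesztesy, and Simon [10]. On a finite interval, Hatinoğlu [11] used Herglotz representations to exchange norming constants for eigenvalues of a second problem. In the present setting, Wei and Xu [12] replaced bound-state data by derivatives of a smooth potential at the origin; we know that work only through its statement and claim no priority over its method. Our last step, from the Weyl function to the potential, is the uniqueness theorem of [3,4], for which we include Bennewitz's proof [13]. Our contribution is the reduction of all eight cases of [6] to one count of zeros.

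Section 2 contains the statements, Section 3 the facts about the Weyl function, and Section 4 the proofs. Section 5 turns the argument into a reconstruction procedure, and Section 6 applies it to examples.

## 2. MAIN THEOREMS

A tilde marks the quantities belonging to a second potential $\tilde V$, and equality of potentials is understood almost everywhere. We put
$$h_{\beta\alpha}:=\cot\beta-\cot\alpha,\qquad\alpha,\beta\in(0,\pi).$$
As in [6], this symbol is defined only when both angles are less than $\pi$. Case $j$ of the next theorem is Theorem 2.$j$ of [6].

**Theorem 2.1** (Aktosun and Weder) *Let $V$ and $\tilde V$ be in the Faddeev class, let $0<\beta<\alpha\le\pi$ and $\gamma,\epsilon\in(0,\pi]$, and assume $\sigma_{\rm d}(H_\alpha)=\sigma_{\rm d}(\tilde H_\gamma)$. If the conditions in any one row of the following table hold, then $V=\tilde V$, $\alpha=\gamma$, and $\beta=\epsilon$.*

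| Case | $\alpha$ | $N_\beta-N_\alpha$ | On $\mathbf R$ | Boundary conditions | $\sigma_{\rm d}(H_\beta)$ and $\sigma_{\rm d}(\tilde H_\epsilon)$ |
|---|---|---|---|---|---|
| 1 | $<\pi$ | 0 | $\lvert F_\alpha\rvert=\lvert\tilde F_\gamma\rvert$ | $h_{\beta\alpha}=h_{\epsilon\gamma}$ | are equal |
| 2 | $=\pi$ | 0 | $\lvert F_\alpha\rvert=\lvert\tilde F_\gamma\rvert$ | $\beta=\epsilon$ | are equal |
| 3 | $<\pi$ | 1 | $\lvert F_\alpha\rvert=\lvert\tilde F_\gamma\rvert$ | $h_{\beta\alpha}=h_{\epsilon\gamma}$ | share at least $N_\alpha$ points |
| 4 | $=\pi$ | 1 | $\lvert F_\alpha\rvert=\lvert\tilde F_\gamma\rvert$ | $\beta=\epsilon$ | share at least $N_\alpha$ points |
| 5 | $<\pi$ | 0 | $\lvert F_\beta\rvert=\lvert\tilde F_\epsilon\rvert$ | $h_{\beta\alpha}=h_{\epsilon\gamma}$ | are equal |
| 6 | $=\pi$ | 0 | $\lvert F_\beta\rvert=\lvert\tilde F_\epsilon\rvert$ | $\alpha=\gamma$ | are equal |
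| 7 | $<\pi$ | 1 | $\lvert F_\beta\rvert=\lvert\tilde F_\epsilon\rvert$ | $\beta=\epsilon$, $h_{\beta\alpha}=h_{\epsilon\gamma}$ | are equal |
| 8 | $=\pi$ | 1 | $\lvert F_\beta\rvert=\lvert\tilde F_\epsilon\rvert$ | $\beta=\epsilon$, $\alpha=\gamma$ | are equal |

The cases merge if we do not order the two angles. Let $a$ denote the one for which the modulus of the Jost function is given, and $b$ the other. For distinct $a,b\in(0,\pi]$, define
$$c(a,b):=\begin{cases}1/h_{ba},&a,b<\pi,\\ 0,&b=\pi,\\ -\cot b,&a=\pi.\end{cases}\tag{2.1}$$
For fixed $a$, the map $b\mapsto c(a,b)$ is one-to-one.

**Theorem 2.2** *Let $V$ and $\tilde V$ be in the Faddeev class, let $a\ne b$ and $\tilde a\ne\tilde b$ lie in $(0,\pi]$, and put $N:=N_a$. Assume the following:*

(i) $|F_a(k)|=|\tilde F_{\tilde a}(k)|$ *for $k>0$.*

(ii) $\sigma_{\rm d}(H_a)=\sigma_{\rm d}(\tilde H_{\tilde a})$.

(iii) $c(a,b)=c(\tilde a,\tilde b)$.

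(iv) *Either $H_b$ and $\tilde H_{\tilde b}$ share at least $N$ eigenvalues, or they share at least $N-1$ eigenvalues and $a=\tilde a<\pi$.*

*Then $V=\tilde V$, $a=\tilde a$, and $b=\tilde b$.*

## 3. PRELIMINARIES

We take the following standard facts from [14-16]. The Jost solution satisfies
$$f(k,x)=e^{ikx}+\int_x^\infty\frac{\sin k(y-x)}{k}\,V(y)\,f(k,y)\,dy,\qquad|f(k,x)|\le C\,e^{-x\operatorname{Im}k},\tag{3.1}$$
with $C$ independent of $k\in\overline{\mathbf C^+}$ and $x\ge0$. As functions of $k$, both $f$ and $f'$ are analytic in $\mathbf C^+$, continuous in $\overline{\mathbf C^+}$, and real on the positive imaginary axis. The eigenvalues of $H_a$ are finite in number, and they are the points $-\kappa^2$ with $\kappa>0$ and $F_a(i\kappa)=0$.

From (3.1) we read off, for $k\in\overline{\mathbf C^+}$,
$$f(k,0)=1+O(1/k),\qquad f'(k,0)-ik\,f(k,0)=-\int_0^\infty e^{iky}\,V(y)\,f(k,y)\,dy.\tag{3.2}$$
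The last integral is bounded, and by dominated convergence it tends to zero as $\operatorname{Im}k\to+\infty$. In particular,
$$\lim_{k\to+\infty}|F_a(k)|=\begin{cases}+\infty,&a<\pi,\\ 1,&a=\pi.\end{cases}\tag{3.3}$$

Write $\lambda=k^2$ with $k\in\mathbf C^+$. The Weyl function is the meromorphic function on $\mathbf C\setminus[0,\infty)$ given by
$$M_a(\lambda):=\frac{G_a(k)}{F_a(k)},\qquad G_a(k):=\begin{cases}i\,f(k,0),&a<\pi,\\ f'(k,0),&a=\pi.\end{cases}$$
Thus
$$M_\pi(\lambda)=\frac{f'(k,0)}{f(k,0)},\qquad M_a(\lambda)=\frac{-1}{M_\pi(\lambda)+\cot a}\quad(a<\pi),\tag{3.4}$$
and (3.2) gives, as $\kappa\to+\infty$,
$$M_\pi(-\kappa^2)=-\kappa+o(1),\qquad M_a(-\kappa^2)=\frac1\kappa+\frac{\cot a+o(1)}{\kappa^2}\quad(a<\pi).\tag{3.5}$$

At an eigenvalue $\mu=k^2$ of $H_b$, the vector $(f(k,0),f'(k,0))$ is a nonzero multiple of $(\sin b,-\cos b)$. Inserting this in $F_a$ and $G_a$, we obtain for $a\ne b$
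$$\mu\in\sigma_{\rm d}(H_b)\quad\Longrightarrow\quad\mu\notin\sigma_{\rm d}(H_a)\ \text{ and }\ M_a(\mu)=c(a,b).\tag{3.6}$$

We also use Herglotz's theorem with the Stieltjes inversion formula; see Section 2 of [17]. If $M$ is analytic in $\mathbf C^+$ with positive imaginary part, and $M(i\eta)=o(\eta)$ as $\eta\to+\infty$, then
$$M(\lambda)=\operatorname{Re}M(i)+\int_{\mathbf R}\left(\frac1{t-\lambda}-\frac t{1+t^2}\right)d\rho(t)\tag{3.7}$$
for a positive measure $\rho$ with $\int(1+t^2)^{-1}d\rho(t)<\infty$. On any open interval to which $M$ extends continuously, $d\rho=\pi^{-1}\operatorname{Im}M(t)\,dt$. Moreover, $\rho(\{0\})=\lim_{\eta\downarrow0}\eta\operatorname{Im}M(i\eta)$.

The next two propositions are classical. We prove them so that the whole argument can be checked here.

**Proposition 3.1** *Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of $H_a$. There are real constants $A,r_1,\dots,r_N$ such that, for $\lambda\notin[0,\infty)\cup\sigma_{\rm d}(H_a)$,*
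$$M_a(\lambda)=A+J(\lambda)+\sum_{j=1}^N\frac{r_j}{\lambda_j-\lambda},\tag{3.8}$$
*where*
$$J(\lambda):=\frac1\pi\int_0^\infty\left(\frac1{t-\lambda}-\frac t{1+t^2}\right)\frac{\sqrt t\,dt}{|F_a(\sqrt t)|^2}.$$

PROOF: By (1.1) we have $[\operatorname{Im}(\bar ff')]'=-\operatorname{Im}\lambda\cdot|f|^2$. Integrating over $(0,\infty)$ and using (1.3), we find
$$\operatorname{Im}\big[G_a(k)\overline{F_a(k)}\big]=\operatorname{Im}\big[\overline{f(k,0)}\,f'(k,0)\big]=\begin{cases}\operatorname{Im}\lambda\cdot\|f(k,\cdot)\|^2,&k\in\mathbf C^+,\\ k,&k>0,\end{cases}\tag{3.9}$$
where $\|\cdot\|$ is the norm of $L^2(0,\infty)$. Hence $M_a$ is analytic with positive imaginary part for $\lambda\in\mathbf C^+$. It is $O(|\lambda|^{1/2})$ at infinity by (3.2), so (3.7) applies.

By (3.9), $M_a$ extends continuously to $t>0$, with imaginary part $\sqrt t/|F_a(\sqrt t)|^2$. For $t<0$ it is continuous and real away from the $\lambda_j$. Therefore $\rho$ consists of the density appearing in $J$, masses $r_j$ at the $\lambda_j$, and possibly a mass at $0$.

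To exclude the last possibility, take $\lambda=k^2=i\eta$. Then (3.9) gives $\eta\,\|f(k,\cdot)\|^2\le|G_a(k)|\,|F_a(k)|$, that is,
$$\eta\,|M_a(i\eta)|\le\frac{|G_a(k)|^2}{\|f(k,\cdot)\|^2}.$$
As $\eta\downarrow0$, the numerator stays bounded. The denominator tends to infinity by Fatou's lemma, because $f(0,x)\to1$ as $x\to+\infty$. Thus $\rho(\{0\})=0$. Collecting the constant terms into $A$ gives (3.8) in $\mathbf C^+$, and analytic continuation gives it elsewhere. ∎

**Proposition 3.2** (Borg and Marchenko) *If $M_\pi=\tilde M_\pi$, then $V=\tilde V$.*

PROOF (Bennewitz [13]): Let $u$ and $v$ solve (1.1) with $u(0)=v'(0)=1$ and $u'(0)=v(0)=0$. Both are entire in $\lambda$. Gronwall's inequality, applied to
$$v(x)=\frac{\sin kx}{k}+\int_0^x\frac{\sin k(x-y)}{k}\,V(y)\,v(y)\,dy,$$
gives $|v(x)|\le C\,e^{x\operatorname{Im}k}/|k|$ for $k\in\mathbf C^+$ with $|k|\ge1$. Since $f(k,x)/f(k,0)=u+M_\pi v$, the hypothesis yields
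$$u\tilde v-\tilde uv=\frac{f(k,x)}{f(k,0)}\,\tilde v-\frac{\tilde f(k,x)}{\tilde f(k,0)}\,v.$$
Fix $x$. The left side is entire in $\lambda$. By (3.1) and (3.2), the right side is $O(1/k)$ as $k\to\infty$, uniformly in $\mathbf C^+$. Liouville's theorem gives $u\tilde v=\tilde uv$.

Now fix $\lambda=i$. Neither $v$ nor $\tilde v$ vanishes for $x>0$, because the Dirichlet eigenvalues on $(0,x)$ are real. Differentiating $u/v=\tilde u/\tilde v$ gives $-1/v^2=-1/\tilde v^2$. So $v/\tilde v$ is constant, and $V=i+v''/v=i+\tilde v''/\tilde v=\tilde V$. ∎

## 4. PROOFS OF THE MAIN THEOREMS

PROOF OF THEOREM 2.2: Put $D:=M_a-\tilde M_{\tilde a}$. By (i) and (3.3), the angles $a$ and $\tilde a$ are either both equal to $\pi$ or both less than $\pi$. In either case (3.5) shows that $D(\lambda)\to0$ as $\lambda\to-\infty$.

Subtract the two representations (3.8). The integrals cancel by (i), the points $\lambda_j$ agree by (ii), and the constants cancel because $D$ vanishes at $-\infty$. Hence
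$$D(\lambda)=\sum_{j=1}^N\frac{r_j-\tilde r_j}{\lambda_j-\lambda}=\frac{P(\lambda)}{\prod_{j=1}^N(\lambda-\lambda_j)},\qquad\deg P\le N-1,\tag{4.1}$$
where $P$ is a polynomial, and a negative degree means $P\equiv0$. If $a<\pi$, then (3.5) also gives
$$\lim_{\lambda\to-\infty}\lambda\,D(\lambda)=\cot\tilde a-\cot a.\tag{4.2}$$

By (iii) and (3.6), every common eigenvalue of $H_b$ and $\tilde H_{\tilde b}$ is a zero of $P$. Under the first alternative in (iv), $P$ has at least $N$ zeros and degree at most $N-1$. Under the second, it has at least $N-1$ zeros, and its degree is at most $N-2$ because the limit (4.2) vanishes. In both cases $P\equiv0$, so $M_a=\tilde M_{\tilde a}$.

If $a<\pi$, then (4.2) now gives $a=\tilde a$; if $a=\pi$, we knew this already. Therefore $M_\pi=\tilde M_\pi$ by (3.4), and $V=\tilde V$ by Proposition 3.2. Finally, (iii) gives $b=\tilde b$. ∎

PROOF OF THEOREM 2.1: We apply Theorem 2.2 with $(a,b,\tilde a,\tilde b)=(\alpha,\beta,\gamma,\epsilon)$ in Cases 1-4 and with $(a,b,\tilde a,\tilde b)=(\beta,\alpha,\epsilon,\gamma)$ in Cases 5-8. Then (i) and (ii) are among the hypotheses.

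Next we check that $\tilde a\ne\tilde b$ and that (iii) holds.

- In Cases 1, 3, 5, and 7, both follow from $h_{\epsilon\gamma}=h_{\beta\alpha}\ne0$.
- In Cases 2 and 4, (3.3) forces $\gamma=\pi$, while $\epsilon=\beta<\pi$. Both sides of (iii) equal $-\cot\beta$.
- In Cases 6 and 8, we have $\gamma=\pi$, while (3.3) forces $\epsilon<\pi$. Both sides of (iii) equal $0$.

In every case $H_b$ and $\tilde H_{\tilde b}$ share at least $N_\alpha$ eigenvalues. In Cases 1-6 we have $N_\alpha=N$. In Cases 7 and 8 we have $N_\alpha=N-1$ and $a=\tilde a=\beta<\pi$. So (iv) holds as well. ∎

## 5. RECONSTRUCTION OF THE POTENTIAL

The proofs in [6] are constructive, and so is ours. Suppose we are given $|F_a|$, the eigenvalues $\lambda_1,\dots,\lambda_N$ of $H_a$, the number $c=c(a,b)$, and distinct eigenvalues $\mu_1,\dots,\mu_n$ of $H_b$. Here either $n=N$, or $n=N-1$ and $a<\pi$ is also given.

The modulus $|F_a|$ determines $J$, and by (3.3) it tells us whether $a=\pi$. From (3.5) and (3.8) we get
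$$A=\begin{cases}-\lim_{\kappa\to+\infty}J(-\kappa^2),&a<\pi,\\ -\lim_{\kappa\to+\infty}[J(-\kappa^2)+\kappa],&a=\pi.\end{cases}$$
Thus $K:=A+J$ is known. By (3.6), the remaining constants satisfy
$$\sum_{j=1}^N\frac{r_j}{\lambda_j-\mu_l}=c-K(\mu_l),\qquad l=1,\dots,n.\tag{5.1}$$
When $a<\pi$, (3.5) adds the relation
$$\sum_{j=1}^Nr_j=\cot a-\lim_{\kappa\to+\infty}\big[\kappa^2K(-\kappa^2)-\kappa\big].\tag{5.2}$$

If $n=N$, we solve (5.1) for the $r_j$ and, when $a<\pi$, read off $a$ from (5.2). If $n=N-1$, we solve (5.1) and (5.2) together. Both square systems are nonsingular, because the count of zeros in Section 4 shows that their homogeneous versions have only the trivial solution.

We now know $a$ and $M_a$, and we obtain $b$ from (2.1). The eigenvalues of $H_b$, including any not given, are the negative roots of $M_a(\lambda)=c$. The measure $\rho$ in (3.7) is the spectral measure of $H_a$, and the $r_j$ are the squared Gel'fand-Levitan norming constants. The potential is therefore obtained from the Gel'fand-Levitan equation [16,18], as in [6].

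## 6. EXAMPLES

Let $|F_a(k)|^2=k^2+4$ and $\sigma_{\rm d}(H_a)=\{-4\}$. Then $a<\pi$ and
$$K(-\kappa^2)=\frac1\pi\int_0^\infty\frac{\sqrt t\,dt}{(t+4)(t+\kappa^2)}=\frac1{\kappa+2}.$$
Writing $r=r_1$, we get from (3.8) and (5.2)
$$M_a(-\kappa^2)=\frac{\kappa-2+r}{\kappa^2-4},\qquad\cot a=r-2.\tag{6.1}$$
Every $r>0$ occurs, and the corresponding potential is
$$V(x)=\frac{32\,r(r-4)\,e^{-4x}}{[\,r-(r-4)e^{-4x}]^2}.$$

**Example 6.1** In Case 3, take $a=\alpha$, let $h=h_{\beta\alpha}\in(4,6)$, and suppose that $-16$ is an eigenvalue of $H_\beta$. The equation $M_\alpha(-16)=1/h$ gives $r=12/h-2$, so $\cot\alpha=12/h-4$. The other root of $M_\alpha(-\kappa^2)=1/h$ is $\kappa=h-4$, which locates the missing eigenvalue. These values agree with Example 6.6 of [6].

**Example 6.2** Take $a=\beta$ and $b=\pi$. By (6.1), $H_\pi$ has the single eigenvalue $-(2-r)^2$ if $r<2$, and none if $r\ge2$. In the first situation we are in Case 6, and this eigenvalue determines $r$. For instance, the eigenvalue $-1$ gives $r=1$ and $\cot\beta=-1$, as in Example 6.9 of [6]. In the second situation we are in Case 8, and all values $r\ge2$ give the same modulus and the same two sets of eigenvalues. Hence the condition $a=\tilde a$ cannot be dropped from the second alternative in (iv).
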